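# Periodic orbit actions from arbitrary homoclinic tangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phases of semiclassical sums are set by the actions of periodic and homoclinic orbits. Known relations between the two presuppose hyperbolic dynamics with a symbolic code, and their errors are order-of-magnitude estimates. Both restrictions are removed here for area-preserving twist maps of the plane. The action of any periodic orbit enclosed by a homoclinic tangle, whatever its stability, equals an explicit integer combination of homoclinic actions plus a remainder. The remainder obeys a rigorous bound that contains no map-dependent constant and is itself computed from homoclinic actions. The tangle thus fixes a period-$n$ action to within $n/2$ times the area of the region that it never separates from a point of the orbit, and fixes it exactly when that area vanishes. For orbits inside islands no exact homoclinic formula can exist. The bound covers every periodic orbit of the area-preserving Hénon map at every parameter value with a saddle.

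## I. INTRODUCTION

The stable and unstable manifolds of a saddle cut the phase plane into regions whose arrangement organizes transport and forces periodic motion [1,2]. Their intersections, the homoclinic orbits, enter semiclassical wave packet propagation [3], while periodic orbits enter the trace formula [4]. In both cases an action is divided by $\hbar$, so its absolute error must be controlled. The MacKay-Meiss-Percival principle [5,6] turns homoclinic actions into areas, which makes them convenient data from which to compute other actions.

Li and Tomsovic first related the two kinds of actions through Moser invariant curves [7]. For a complete horseshoe they then showed [8] that the period-$n$ orbit with code $\overline\gamma$ has action

$$
\mathcal F_\gamma=n\mathcal F_0+W[\gamma\gamma]-W[\gamma]+\mathcal A. \tag{1}
$$

Here $\mathcal F_0$ is the action of the fixed point, and $W[\alpha]$ is the relative action of the homoclinic orbit $\overline0\alpha\overline0$. The area $\mathcal A$ has a corner at the periodic point and is estimated as $O(e^{-\mu n})$, with $\mu$ a Lyapunov exponent. Later work decomposed the homoclinic actions themselves [9] and treated trajectory segments in higher dimensions [10]. Related asymptotics have been proved for open dispersing billiards [11].

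These results rest on hyperbolicity and a Markov partition. Incomplete horseshoes were left for further work in Ref. [8]. Ref. [10] states that its expansion carries over to pruned systems, but it assumes exponents bounded away from zero. For a saddle transversally connected to the fixed point, one can pass to a horseshoe containing both, but the error constants then depend on that horseshoe. Typical maps have tangencies, nearly marginal orbits and islands, and we know of no error bound that covers them.

This article derives such a bound. Cells of a finite piece of the tangle replace the symbolic codes, and a count of line crossings replaces the hyperbolic estimates. The count relies on a known property of twist maps, that two orbits turn about each other by at most half a turn per iteration [12,13]. The idea of reading an action as an integrated winding number is also known [14]. The new step is to confine that integral to two cells and to bound the winding there by their depth alone.

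Section II defines cells and actions. Section III derives the exact relation and its error bound, shows that the result is optimal in two respects, and sharpens Eq. (1) to a two-sided inequality. Section IV treats the cycle expansion, and Sec. V lists what remains open. Supporting proofs are in the appendices.

## II. BASIC CONCEPTS AND DEFINITIONS

### A. Trellises and cells

Let $M:(q,p)\mapsto(q',p')$ be a smooth diffeomorphism of the plane with unit Jacobian that satisfies the twist condition

$$
\partial q'/\partial p\neq0 . \tag{2}
$$

This is the usual condition for a generating function $F(q,q')$. Let $x$ be a hyperbolic fixed point, with unstable and stable manifolds $U(x)$ and $S(x)$. By Eq. (2), the vertical is not an eigendirection at $x$. We may therefore fix short compact arcs $U_0\subset U(x)$ and $S_0\subset S(x)$ that have $x$ in their interiors, are graphs over the $q$ axis, and satisfy $M^{-1}U_0\subset U_0$ and $MS_0\subset S_0$. Put

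$$
U_L=M^LU_0,\qquad S_L=M^{-L}S_0,\qquad T_L=U_0\cup S_L . \tag{3}
$$

We call $T_L$ the *trellis of depth* $L$. Any $U_i\cup S_j$ is the image of $T_{i+j}$ under $M^i$.

The only further assumption is that each $U_0\cap S_L$ is finite. Tangencies are allowed. For analytic maps the assumption fails only if a branch of $U(x)$ coincides with a branch of $S(x)$. Ushiki's theorem [15] excludes this for maps that extend to holomorphic automorphisms of $\mathbb C^2$, such as the Hénon map.

A *cell* of depth $L$ is a component of the complement of $T_L$. Let $Q_L(z)$ be the cell containing $z$, and $A_L(z)$ its area. Since $T_{L+m}=T_L\cup M^{-m}T_L$,

$$
Q_{L+m}(z)\subset Q_L(z)\cap M^{-m}Q_L(M^mz). \tag{4}
$$

The trellis is a finite connected plane graph. The closure of a bounded cell is therefore the continuous image of a closed disk, with the interior mapped homeomorphically onto the cell. The circle maps to a closed *boundary walk* along the trellis. The walk may pass a point more than once, and we distinguish such passages by the side from which the point is reached.

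A *corner* is a place where the walk changes manifold, so it is a homoclinic point or $x$ itself. Every bounded cell has corners, because neither manifold contains a loop. Choose one corner $v_Q$ of each bounded cell $Q$, and start its walk there.

A periodic point $y\ne x$, with $M^ny=y$, lies on neither manifold. We call it *enclosed* if some $Q_L(y)$ is bounded. By Eq. (4), every point of its orbit is then enclosed. The set $I=\bigcap_LQ_L(y)$ consists of the points that the tangle never separates from $y$. Equation (4) gives $M^nI\subset I$, so $\bigcap_{k\ge0}M^{kn}I$ is a bounded $M^n$-invariant set with the same area as $I$. Hence

$$
A_\infty(y)\equiv\lim_{L\to\infty}A_L(y)\le \operatorname{Area}(K), \tag{5}
$$

where $K$ is the set of points with bounded orbits.

### B. Generating function and classical action

Regard $F$ as a function of the initial point, so that $dF=p'dq'-p\,dq$. Put $F_m(z)=\sum_{j=0}^{m-1}F(M^jz)$ and $\mathcal F_0=F(x)$. The action of a periodic orbit $\gamma$ through $y$ is $\mathcal F_\gamma=F_n(y)$. For a path $c$ from $z_1$ to $z_2$, integration of $dF$ gives the MacKay-Meiss-Percival principle,

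$$
F_m(z_2)-F_m(z_1)=\int_{M^mc}p\,dq-\int_cp\,dq . \tag{6}
$$

Let $U[z_1,z_2]$ and $S[z_1,z_2]$ denote directed arcs of the manifolds. Define $u(z)=\int_{U[x,z]}p\,dq$ and $s(z)=\int_{S[x,z]}p\,dq$. For $z\in U(x)$, Eq. (6) gives

$$
F_m(z)-m\mathcal F_0=u(M^mz)-u(z), \tag{7}
$$

and the same holds with $s$ on $S(x)$. The relative action of a homoclinic point is therefore

$$
W(h)\equiv\sum_{j\in\mathbb Z}\big[F(M^jh)-\mathcal F_0\big]=u(h)-s(h). \tag{8}
$$

For a closed path made of finitely many arcs of the two manifolds, collecting the endpoint terms gives

$$
\oint p\,dq=\sum_{U\to S}W(h)-\sum_{S\to U}W(h), \tag{9}
$$

where the sums run over the points at which the path changes manifold. In particular, the area of a bounded cell is an alternating sum of the homoclinic actions at its corners.

## III. ACTION FORMULAE

### A. Exact relation for a trajectory segment

Fix $L\ge0$ and $m\ge1$. Take any $z\notin T_{L+m}$ and put $z'=M^mz$. Suppose that $Q=Q_L(z)$ and $Q'=Q_L(z')$ are bounded. The finer cell $D=Q_{L+m}(z)$ takes over the role of the symbolic code of the segment.

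Let $w=v_D$ and $w'=M^mw$. Because $w$ is a corner of $D$, it lies in $U_0\cap S_{L+m}$. Thus $w\in U_0$ and $w'\in S_L$, and both points belong to $T_L$. Let $c$ be a path that leaves this corner and runs through $D$ to $z$. By Eq. (4), $c$ runs through $Q$ and $M^mc$ runs through $Q'$. This places $w$ on the boundary walk of $Q$ and $w'$ on that of $Q'$, in positions that depend only on $D$.

For a homoclinic point $h$ on the walk of $Q$, or for $h=x$, define

$$
\sigma_Q(h)=\int_{\text{walk from }v_Q\text{ to }h}p\,dq+\int_{U[h,v_Q]}p\,dq , \tag{10}
$$

and put

$$
\psi_{L,m}(z)=\sigma_Q(w)-\sigma_{Q'}(w'). \tag{11}
$$

The path in Eq. (10) is closed. By Eq. (9), $\psi_{L,m}(z)$ is an integer combination of $W(w)$ and the homoclinic actions at the corners of $Q$ and $Q'$. It depends on $z$ only through the cell $D$.

We also need an endpoint term. Choose a point $e$ of $T_L$ nearest to $z$. The straight segment from $e$ to $z$ lies in $Q$, apart from $e$ itself. Set

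$$
g_L(z)=u(v_Q)+\int_{\text{walk from }v_Q\text{ to }e}p\,dq+\int_{[e,z]}p\,dq . \tag{12}
$$

Let $\beta$ follow the walk of $Q$ from $w$ to $e$, in the direction that does not cross the start of the walk, and then go straight to $z$. Define $\beta'$ from $w'$ to $z'$ in the same way in $Q'$. Equations (10) and (12) give

$$
\begin{aligned}
\int_\beta p\,dq&=g_L(z)-u(w)-\sigma_Q(w),\\
\int_{\beta'}p\,dq&=g_L(z')-u(w')-\sigma_{Q'}(w').
\end{aligned} \tag{13}
$$

Now apply Eq. (6) to the path $M^{-m}\beta'$, which runs from $w$ to $z$, and apply Eq. (7) to $w$:

$$
F_m(z)=m\mathcal F_0+u(w')-u(w)+\int_{\beta'}p\,dq-\int_{M^{-m}\beta'}p\,dq .
$$

Eliminating $u(w)$ and $u(w')$ with Eq. (13) yields the exact relation

$$
\boxed{F_m(z)=m\mathcal F_0+\psi_{L,m}(z)+g_L(z')-g_L(z)+R,} \tag{14}
$$

where $R=\oint_\Gamma p\,dq$ and $\Gamma=\beta-M^{-m}\beta'$.

It remains to bound $R$, which equals the integral over the plane of the clockwise winding number of $\Gamma$. Write

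$$
\Gamma=(\beta-c)+M^{-m}(M^mc-\beta').
$$

The loop $\beta-c$ lifts to the disk that parametrizes the closure of $Q$, so it is contractible in that closure. The same holds for $M^mc-\beta'$ and $Q'$. The winding number of $\Gamma$ therefore vanishes outside the closure of $Q\cup M^{-m}Q'$. By Eq. (4), this set has area at most $A_L(z)+A_L(z')-A_{L+m}(z)$.

Let $\nu(b;\zeta)$ be the signed number of crossings of a path $b$ with the vertical line through $\zeta$. For a loop it is twice the winding number. Appendix A proves two facts for almost every $\zeta$:

(i) Applying $M^{\pm1}$ to both $b$ and $\zeta$ changes $\nu$ by at most one.

(ii) Any part of the boundary walk of a bounded cell of depth $L$ has $|\nu|\le L+4$.

A straight segment has $|\nu|\le1$. Thus $|\nu(\beta;\zeta)|\le L+5$ and $|\nu(M^{-m}\beta';\zeta)|\le L+5+m$. The winding number of $\Gamma$ is at most $L+5+m/2$ in modulus, and

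$$
\boxed{|R|\le\Big(L+5+\frac m2\Big)\big[A_L(z)+A_L(z')-A_{L+m}(z)\big].} \tag{15}
$$

Equations (14) and (15) are the central result. No hyperbolicity was used except at $x$. The bound involves no derivative of $M$ and no information on the shapes of the cells, and by Eq. (9) it is computed from homoclinic actions alone.

### B. Periodic orbits

Let $y_j=M^jy$ be an enclosed orbit of period $n$, of any stability type. Cut it at times $0=t_0<\dots<t_J=n$, put $m_i=t_{i+1}-t_i$, and take $L$ large enough that the cells $Q_L(y_{t_i})$ are bounded. When Eq. (14) is summed around the orbit, the endpoint terms cancel:

$$
\Big|\mathcal F_\gamma-n\mathcal F_0-\sum_{i=0}^{J-1}\psi_{L,m_i}(y_{t_i})\Big|
\le\sum_{i=0}^{J-1}\Big(L+5+\frac{m_i}2\Big)\big[A_L(y_{t_i})+A_L(y_{t_{i+1}})\big]. \tag{16}
$$

This extends the partitioned-string formulae of Refs. [8,10] to arbitrary tangles. Cutting at every step gives

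$$
\Big|\mathcal F_\gamma-n\mathcal F_0-\sum_{j=0}^{n-1}\psi_{L,1}(y_j)\Big|\le(2L+11)\sum_{j=0}^{n-1}A_L(y_j). \tag{17}
$$

One trellis, $T_{L+1}$, thus serves for orbits of all lengths that stay in bounded cells of depth $L$. The only information needed about an orbit is the list of cells that it visits.

Alternatively, use one cut and run through the orbit $k$ times. With $m=kn$, Eqs. (14) and (15) become

$$
\Big|\mathcal F_\gamma-n\mathcal F_0-\frac{\psi_{L,kn}(y)}k\Big|
\le\Big(\frac n2+\frac{L+5}k\Big)\big[2A_L(y)-A_{L+kn}(y)\big]. \tag{18}
$$

Take $k=L^2$ and let $L\to\infty$. The last bracket tends to $A_\infty(y)$, so every enclosed periodic orbit satisfies

$$
\boxed{\limsup_{L\to\infty}\Big|\mathcal F_\gamma-n\mathcal F_0-\frac{\psi_{L,nL^2}(y)}{L^2}\Big|\le\frac n2A_\infty(y).} \tag{19}
$$

In particular,

$$
\mathcal F_\gamma=n\mathcal F_0+\lim_{L\to\infty}\frac{\psi_{L,nL^2}(y)}{L^2}\qquad\text{if }A_\infty(y)=0. \tag{20}
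$$

Unlike Eq. (1), this exact formula contains no area with a corner at the periodic point. It requires no particular rate of shrinking of the cells, and it is unaffected by islands elsewhere in phase space. By Eq. (5), it holds for all enclosed orbits at once if the bounded orbits fill zero area.

For the Hénon map

$$
q'=a-q^2-p,\qquad p'=q, \tag{21}
$$

a saddle exists precisely for $a>-1$. Appendix B shows that its tangle encloses every other periodic point. Equations (16)–(19) therefore hold for every periodic orbit other than $x$, at every $a>-1$. This includes incomplete horseshoes, parameters with tangencies, and mixed phase space.

### Optimality

Let $B$ be a closed disk of radius $r\le1$ about $y$ that contains neither $x$ nor another point of the orbit. Fix a smooth function $f\ge0$, not identically zero, with compact support in $(0,1)$. Let $\Phi$ rotate the circle of radius $\rho$ about $y$ through the angle $\epsilon f(\rho/r)$.

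The map $\Phi$ preserves area, and $D\Phi$ differs from the identity by $O(\epsilon)$ uniformly in $r$. Hence $\widetilde M=M\circ\Phi$ satisfies Eq. (2) for $|\epsilon|\le\epsilon_0$, with $\epsilon_0>0$ independent of $r$. It has the same periodic orbit $\gamma$.

The generating function of $\widetilde M$ is $F\circ\Phi+G$, where $dG=\Phi^*(p\,dq)-p\,dq$ and $G=0$ outside $B$. By Eq. (6) for $\Phi$, $G(y)$ is the signed area between a radius of $B$ and its image. Thus $\mathcal F_0$ is unchanged, while

$$
|\widetilde{\mathcal F}_\gamma-\mathcal F_\gamma|=|\epsilon|\,r^2\int_0^1f(t)\,t\,dt . \tag{22}
$$

If $B$ misses $U_i\cup S_j$, these arcs are also unchanged. So are all homoclinic orbits through their intersections, and the actions of those orbits. No rule based on these data can then guarantee an error below a fixed multiple of $r^2$. This has two consequences.

First, suppose that $y$ lies outside the closure of $U(x)\cup S(x)$. An example is an elliptic point surrounded by a small invariant circle. One disk $B$ then misses the whole tangle, and *no formula in terms of that tangle and its homoclinic orbits can give $\mathcal F_\gamma$ exactly for all smooth twist maps*. The undetermined amount is at least proportional to the area of $B$, and it grows linearly with the number of repetitions. Hence the right side of Eq. (19) cannot be replaced by zero, and the linear growth with $m$ in Eq. (15) is necessary.

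Second, suppose that $y$ is a saddle with multiplier $\Lambda$, $|\Lambda|>1$, and put $\mu_\gamma=n^{-1}\ln|\Lambda|$. Suppose also that $U(x)$ crosses both of its stable branches transversally, and $S(x)$ both of its unstable branches. Appendix C shows that

$$
A_L(y)\le e^{-(\mu_\gamma-o(1))L}. \tag{23}
$$

It also shows that a disk about $y$ with $r^2\ge e^{-(\mu_\gamma+o(1))L}$ misses an iterate of $T_L$ that carries the same homoclinic orbits. Equation (18) with $k=1$ therefore converges at the best exponential rate possible for smooth twist maps.

### C. Two-sided bounds for the complete horseshoe

Return to the setting of Ref. [8]. The horseshoe lies in a rectangle with $x$ at its lower left corner. The bottom and top edges are unstable leaves with pasts $\overline0$ and $\overline01$. The left and right edges are stable leaves with futures $\overline0$ and $1\overline0$. Points whose code begins with $\gamma$ lie in a vertical strip $V_\gamma$, whose sides have futures $\gamma\overline0$ and $\gamma1\overline0$.

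The construction of Sec. III A is unchanged if all curves are moved by a power of $M$. We may therefore take $Q=Q'=V_\gamma$, $D=V_{\gamma\gamma}$ and $w=\overline0.\gamma\gamma\overline0$, with $v_Q$ the corner opposite to $\overline0.\gamma\overline0$. Equation (9) gives $\psi=W[\gamma\gamma]-W[\gamma]$, so Eq. (1) is a special case of Eq. (14).

In this case the numerical factor in Eq. (15) can be removed. For $\delta\in\{0,1\}$ put

$$
E_\delta=\mathcal F_\gamma-n\mathcal F_0-W[\gamma\gamma\delta]+W[\gamma\delta],
$$

so that $E_0=\mathcal A$. Let $y=\overline\gamma.\overline\gamma$. Let $t=\overline0.\overline\gamma$ and $t'=M^nt=\overline0\gamma.\overline\gamma$, which lie on $U(x)$ and on the stable leaf $S_y$ of $y$. Applying Eq. (6) to $U[x,t]+S_y[t,y]$ gives

$$
\mathcal F_\gamma-n\mathcal F_0=\int_{U[t,t']+S_y[t',t]}p\,dq .
$$

With $h=\overline0.\gamma\delta\overline0$ and $h'=\overline0\gamma.\gamma\delta\overline0$, Eq. (8) gives

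$$
W[\gamma\gamma\delta]-W[\gamma\delta]=\int_{U[h,h']+S[h',h]}p\,dq .
$$

Subtracting,

$$
E_\delta=\int_{U[t,h]+S[h,h']+U[h',t']+S_y[t',t]}p\,dq .
$$

This is the signed area of a rectangle in $V_\gamma$ that extends from $S_y$ to one side of the strip. The two values of $\delta$ select opposite sides, so the rectangles have disjoint interiors and opposite orientations. Therefore

$$
E_0E_1\le0,\qquad |E_0|+|E_1|\le\big|W[\gamma]-W[\gamma1]-W[1\gamma]+W[1\gamma1]\big|, \tag{24}
$$

where the right side is the area of $V_\gamma$. Thus $\mathcal F_\gamma-n\mathcal F_0$ always lies between $W[\gamma\gamma]-W[\gamma]$ and $W[\gamma\gamma1]-W[\gamma1]$.

Each symbol 1 reverses the horizontal order. If $\gamma$ contains an even number of 1s, the side $\gamma\overline0$ is on the left, the loop for $\delta=0$ is clockwise, and $\mathcal A\ge0$. If the number is odd, $\mathcal A\le0$. The values published in Ref. [8] agree with this rule. For the even words $10001$ and $00011$, the approximations $34.091429$ and $34.093701$ both lie below the true action $34.093710$.

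## IV. CYCLE EXPANSION

The cycle expansion [16] pairs a long orbit with shorter orbits that shadow it. Ref. [8] expressed their action difference as an area in a horseshoe. Equation (16) controls this difference in any tangle.

Let $y$ have period $n=n_1+n_2$, and let $Q_L(y)$ be bounded. Suppose that $Q_{L+n_1}(y)$ contains a point of period $n_1$, on an orbit $\gamma_1$. Suppose also that $Q_{L+n_2}(M^{n_1}y)$ contains a point of period $n_2$, on an orbit $\gamma_2$. By Eq. (4), all four points lie in $Q_L(y)$.

Apply Eq. (16) to the long orbit with cuts at times $0$ and $n_1$, and to each short orbit with one cut. The terms $\psi$ depend only on cells, so they cancel in the difference, leaving

$$
|\mathcal F_\gamma-\mathcal F_{\gamma_1}-\mathcal F_{\gamma_2}|\le(8L+40+2n)\,A_L(y). \tag{25}
$$

The phases of the orbit and the pseudo-orbit are thus guaranteed to agree when the right side is small compared with $\hbar$. When it is not, applying Eq. (18) to the three orbits at a greater depth gives the action difference in terms of homoclinic actions, with an explicit error bound.

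## V. CONCLUSIONS

The relation between homoclinic and periodic orbit actions does not depend on a horseshoe. For a twist map, any finite trellis approximates the actions of the orbits that it encloses and also bounds the error. Refining the trellis gives the exact action whenever the area of the cell around the orbit tends to zero. Inside an island exact recovery is impossible, but the error is still bounded by Eq. (19).

Several questions remain open. For a point in the closure of the tangle with $A_\infty>0$, we have the bound (19) but have not decided in general whether an exact formula exists. The numerical constants in Eq. (15) are not claimed to be optimal. The perturbations behind Eq. (22) are smooth, so they do not limit methods that exploit analyticity. Finally, the crossing argument is planar and does not extend as it stands to more degrees of freedom.

## APPENDIX A: CROSSING NUMBERS

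For a path $b$ that avoids $\zeta$, let $\phi$ be a continuous angle of the vector from $\zeta$ to the moving point, measured clockwise from the upward vertical. Define

$$
\nu(b;\zeta)=\lfloor\phi_{\rm end}/\pi\rfloor-\lfloor\phi_{\rm start}/\pi\rfloor .
$$

This is additive along paths, and for a loop it is twice the clockwise winding number. We exclude those $\zeta$ for which an endpoint of one of the finitely many paths or iterates considered lies on the corresponding vertical line. The excluded points lie on finitely many curves.

*Proof of (i).* The argument is the usual count of sign changes for twist maps [12]. Put

$$
d_0(z)=q(z)-q(\zeta),\qquad d_1(z)=q(Mz)-q(M\zeta),
$$

and let $\chi(z)$ be 1 if $d_0d_1<0$ and 0 otherwise. By Eq. (2), the curves $d_0=0$ and $d_1=0$ meet only at $\zeta$. A small deformation with fixed endpoints makes $b$ transverse to both, without changing $\nu$.

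Suppose first that $\partial q'/\partial p>0$. On $d_0=0$, the sign of $d_1$ is that of $p(z)-p(\zeta)$. A clockwise crossing of the vertical by $b$ therefore changes $d_0d_1$ from negative to positive, both above and below $\zeta$. The inverse map has the opposite twist, $\partial q/\partial p'=-\partial q'/\partial p$. A clockwise crossing by $Mb$ therefore changes $d_0d_1$ from positive to negative. Counterclockwise crossings do the reverse, and there are no other sign changes.

Negative twist reverses all these signs. For a path from $z_1$ to $z_2$, with $\tau$ the sign of the twist, we obtain

$$
\nu(b;\zeta)-\nu(Mb;M\zeta)=\tau\,[\chi(z_1)-\chi(z_2)]. \tag{A1}
$$

The right side is $0$ or $\pm1$, which proves (i).

*Proof of (ii).* Subarcs of $U_0$ and $S_0$ are graphs over $q$, so they have $|\nu|\le1$. By (i), subarcs of $S_L$ have $|\nu|\le L+1$.

Any two distinct points of $T_L$ are joined in $T_L$ by a simple arc consisting of at most one subarc of $U_0$ and one of $S_L$. This is clear if both lie on $U_0$ or both on $S_L$. Otherwise, follow $U_0$ toward $x$ until it first meets $S_L$, and continue along $S_L$. The resulting arc has $|\nu|\le L+2$.

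Now let $b$ be part of the boundary walk of a bounded cell, and let $\zeta\notin T_L$. Using the disk parametrization, push $b$ slightly into the cell while keeping its endpoints fixed. This leaves $\nu$ unchanged and produces a simple arc that meets $T_L$ only at its ends. Together with the arc in $T_L$ joining those ends, which is omitted if they coincide, it forms a Jordan curve.

A Jordan curve has winding number $0$ or $\pm1$, hence $|\nu|\le2$. It follows that $|\nu(b;\zeta)|\le L+4$.

## APPENDIX B: ENCLOSURE OF ALL PERIODIC POINTS OF THE HÉNON MAP

For $a>-1$, take $x=(q_*,q_*)$ with $q_*=-1-\sqrt{1+a}$. Along an orbit of Eq. (21), $\xi_j=q_j-q_*$ satisfies

$$
\xi_{j+1}-2\xi_j+\xi_{j-1}=\xi_j(\kappa-\xi_j),\qquad\kappa=2\sqrt{1+a}>0. \tag{B1}
$$

A homoclinic orbit exists [17], and we include a short proof. One branch of $U(x)$ starts in the region $q>p>q_*$. If it never met the diagonal $q=p$, then $\xi_j$ would be positive and increasing along each of its orbits. It could not be unbounded, because $\xi_j>\kappa+2$ would force $\xi_{j+1}<0$. It would therefore increase to $\kappa$. But Eq. (B1) would then make its positive increments increase, which is a contradiction. So the branch meets the diagonal. Reflection in the diagonal conjugates $M$ to $M^{-1}$, so the meeting point is homoclinic.

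At a minimum of $\xi_j$, Eq. (B1) gives $0\le\xi_j\le\kappa$, and the value zero forces the orbit to be $x$. Every other periodic orbit therefore has $0<\min\xi_j\le\kappa$.

A homoclinic orbit has no negative minimum, so it has a positive maximum. There Eq. (B1) gives $\xi_j\ge\kappa$. Equality would make the orbit constant, so $\max\xi_j>\kappa$.

Given a periodic point $y\ne x$, choose $h$ on the homoclinic orbit so that its maximum occurs at a time when the orbit of $y$ has a minimum. The sequence $q(M^jh)-q(M^jy)$ is positive at that time and negative for large $|j|$. It therefore changes sign.

Choose $N$ so large that these sign changes occur within $|j|<N$, and that $M^{-N}U[x,h]$ and $M^NS[x,h]$ lie to the left of the whole periodic orbit. For generic $\zeta$ close to $y$, these two arcs have $\nu=0$ about $M^{-N}\zeta$ and $M^N\zeta$, respectively. Also, $\chi(x)=0$ at each intermediate step.

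Sum Eq. (A1) over $-N\le j<0$ for the unstable arc and over $0\le j<N$ for the stable arc. This shows that $\nu(U[x,h]+S[h,x];\zeta)$ is $\tau$ times the number of sign changes of $q(M^jh)-q(M^j\zeta)$ for $|j|\le N$. That number is nonzero, so the loop winds around $y$.

The loop lies in $U_i\cup S_i$ for some multiple $i$ of the period. Applying $M^{-i}$ shows that $Q_{2i}(y)$ is bounded.

## APPENDIX C: CELLS AROUND A SADDLE

Fix $\eta>0$. Choose smooth coordinates $(X,Y)$ in a small box about $y$, disjoint from $T_0$, whose axes are the local unstable and stable manifolds of $y$. If the box is small enough, $M^n$ multiplies $|X|$ by a factor within $|\Lambda|e^{\pm\eta}$, and $|Y|$ by a factor within $|\Lambda|^{-1}e^{\pm\eta}$.

The inclination lemma [18] states that forward images of an arc transverse to the stable manifold contain arcs converging in $C^1$ to the local unstable manifold. By the crossing hypothesis, there is therefore a multiple $j_0$ of $n$ with the following property. For $j=j_0+kn$ and $k\ge0$, $U_j$ contains two arcs that cross the box on opposite sides of the $X$ axis. Since they are images under $M^{kn}$ of arcs in the box, they satisfy $|Y|\le C|\Lambda|^{-k}e^{k\eta}$. The corresponding statement holds for $S_j$ and the $Y$ axis.

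For large $k$, these four arcs enclose $y$. Since $U_j\cup S_j=M^jT_{2j}$ and $M^jy=y$,

$$
A_{2j}(y)\le C'|\Lambda|^{-2k}e^{2k\eta}.
$$

The area $A_L$ is nonincreasing in $L$ and $\eta$ is arbitrary, so Eq. (23) follows.

Conversely, let $j=kn$. A point within distance $C''|\Lambda|^{-k}e^{-k\eta}$ of $y$ stays in the box for $k$ iterations of $M^n$ and of $M^{-n}$. It cannot lie on $U_j$ or $S_j$, since one of these iterates would then lie on $T_0$. A disk of this radius therefore misses $M^jT_{2j}$. Taking the smallest such $j$ with $2j\ge L$ gives the radius used after Eq. (23).
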